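\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,times}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\Lp}{\Lambda_{\rm per}}
\newcommand{\cL}{\mathcal L}
\newcommand{\rr}{\mathbf r}

\begin{document}

\centerline{\Large\bf The Exact Threshold of Pattern-Forming Instability}
\medskip
\centerline{\Large\bf under Arbitrary Incompressible Advection}

\vspace*{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} We determine how strongly incompressible advection can destabilize a homogeneous state of a reaction-diffusion system. The number of species is arbitrary, and they may share one flow, follow different flows, or partly stay at rest. We prove that the supremum of the Lyapunov-Bloch exponent over all spatially periodic flows is given by a matrix inequality involving only the kinetics and the diffusivities. Smooth time-periodic flows approach this supremum. For two species in a common flow, a destabilizing flow exists if and only if the Turing condition holds for the actual or for the interchanged diffusivities. For three species, a common flow can destabilize a reaction that is stable at rest for every choice of diffusivities. Thus a change of the effective diffusion constants does not account for all flow-induced instabilities.

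\section{Introduction}

A flow can create patterns in a reacting medium that would stay uniform at rest. Rovinsky and Menzinger \cite{RM} showed this for a uniform drift of one species relative to another, and for uniform drifts an exact stability test is now available for any number of species \cite{HM}. A shear flow can be destabilizing even if it carries all the species \cite{SZ,V}. Recently, explicit thresholds for two species in a slender channel were derived from Taylor-Aris dispersion, which can invert the ratio of the diffusivities \cite{BMK}. Straube and Pikovsky \cite{SP} introduced Lyapunov-Bloch exponents for such systems in spatially periodic flows with arbitrary time dependence. They found numerically, in a discrete-time model, that stirring the inhibitor alone by an alternating sine flow causes an instability, and attributed it to an increased effective diffusivity. Each of these works treats a particular family of flows. This leaves open which reactions can be destabilized by \emph{some} flow, and how fast a perturbation can then grow.

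In this paper we answer both questions for the continuous-time linearized equations. Weighted quadratic energies are a standard source of sufficient conditions for spatial uniformity (see, e.g., Refs.~\cite{C,A}), and they easily give a bound on the growth rate that does not depend on the flow. Our main result is the converse: the best such bound is approached by actual flows. The model for this statement comes from robust control, where quadratic tests are known to be exact against arbitrary time-varying operators \cite{MT,Sh}. Those results do not apply here, because a flow can only rearrange the values of a field. We overcome this restriction with an ansatz of nearly Gaussian fields, on which rearrangements act as arbitrary unitary matrices. As applications, we show that no common flow can beat the limiting two-species thresholds of Ref.~\cite{BMK}, and that with three species there are instabilities which no diffusion constants reproduce.

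\section{Model formulation}

\subsection{Continuous-time model}

Let $u(\rr,t)$, $\rr=(x,y)$, be the vector of deviations of $N$ concentrations from a homogeneous steady state. We divide the species into groups $g=0,1,\dots,m$, with $m\ge1$. Group $0$, which may be empty, is at rest. Each group $g\ge1$ is carried by its own velocity field $\mathbf V_g$. Denoting the coordinate projector on group $g$ by $\Pi_g$, we have
\begin{equation}\label{pde}
\frac{\partial u}{\partial t}+\sum_{g=1}^m(\mathbf V_g\cdot\nabla)\,\Pi_g u=D\nabla^2u+Au .
\end{equation}
Here $A$ is a real matrix and $D$ is diagonal with positive entries. A common flow corresponds to $m=1$, $\Pi_0=0$. The situation of Ref.~\cite{SP} has one resting and one moving species.

The fields $\mathbf V_g(\rr,t)$ are smooth, divergence-free and $L$-periodic in $x$ and $y$. Their amplitude, their time dependence and the period $L$ are arbitrary. We consider Bloch perturbations $u=e^{i\boldsymbol\kappa\cdot\rr}\Phi$ with $L$-periodic $\Phi$. Scalar products and $L^2$ norms of fields are averages over the periodicity cell. The Lyapunov-Bloch exponent is
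\begin{equation}
\Lambda(\mathbf V,\boldsymbol\kappa)=\limsup_{t\to\infty}\frac1t\,\ln\sup_{\|u(0)\|=1}\|u(t)\| .
\end{equation}
We denote by $\Lp$ the supremum of $\Lambda(\mathbf V,0)$ over all $L$ and all \emph{time-periodic} flows. For such a flow the propagator over one period is compact, so $\Lambda$ is the growth rate of a Floquet mode.

Below, $\alpha(\cdot)$ is the largest real part of an eigenvalue and $\rho(\cdot)$ is the spectral radius. Matrix inequalities refer to quadratic forms. We write $\Pi=I-\Pi_0$, denote the diagonal blocks of $A$ and $D$ by $A_g$ and $D_g$, and put
\begin{equation}
\gamma_0=\sup_{s\ge0}\alpha(A_0-sD_0),
\end{equation}
with $\gamma_0=-\infty$ if no species is at rest.

\subsection{Discrete-time model}

As in Ref.~\cite{SP}, it is convenient to let advection act separately from the other processes. Here the splitting is a limit of genuine flows, so it gives rigorous information on (\ref{pde}). Between the advection steps, $L$-periodic fields evolve under
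\[
E_t=\exp[t(D\nabla^2+A)],\qquad \|E_t\|\le e^{\|A\|t},
\]
which is compact for $t>0$.

To describe an advection step, we call a probability measure $\pi(d\rr,d\rr')$ on pairs of points of the cell a \emph{coupling} if both its marginals are uniform. It prescribes how much fluid is moved from $\rr'$ to $\rr$, and defines a real contraction $K$ on scalar fields by
\begin{equation}\label{K}
\langle f,Kh\rangle=\int\overline{f(\rr)}\,h(\rr')\,d\pi .
\end{equation}
A \emph{kick} is an operator $J=\Pi_0+\sum_{g\ge1}K_g\Pi_g$, where each $K_g$ has the form (\ref{K}) and acts componentwise.

\begin{lemma}\label{l1}
For any kicks $J_1,\dots,J_q$ and any positive $t_1,\dots,t_q$ with sum $T$,
\[
\rho\bigl(E_{t_q}J_q\cdots E_{t_1}J_1\bigr)\le e^{\Lp T}.
\]
\end{lemma}

\noindent The proof is given in appendix~\ref{appA}.

\section{Gaussian ansatz}

Fix $n$ and a matrix $S=\diag(s_1,\dots,s_n)\ge0$ of squared wave numbers. We look for fields of the form
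\begin{equation}\label{ansatz}
u=Fz(\rr),\qquad z_l=\frac1{\sqrt\nu}\sum_{j=1}^{\nu}e^{ik_{lj}x},\qquad l=1,\dots,n,
\end{equation}
where $F$ is a complex $N\times n$ matrix of amplitudes.

To choose the wave numbers, take rationally independent $\omega_{lj}>0$ with $|\omega_{lj}^2-s_l|<1/\nu$, and let $k_{lj}$ be a point of $(2\pi/L)\mathbb Z$ nearest to $\omega_{lj}$. Any fixed nontrivial integer combination of the $k_{lj}$ is nonzero for large $L$. By Weyl's criterion, the phases $k_{lj}x$ at a uniformly chosen point of the cell therefore become independent and uniform as $L\to\infty$ (cf.~\cite{Kac}). Using the central limit theorem, we can choose $L=L(\nu)$ so large that
\begin{itemize}
\item[(i)] the $z_l$ are orthonormal and have zero mean;
\item[(ii)] $\max_{l,j}|k_{lj}^2-s_l|\to0$ as $\nu\to\infty$;
\item[(iii)] the distribution of the values of $z$ tends to the standard Gaussian distribution on $\mathbb C^n$.
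\end{itemize}
Below, $o(1)$ denotes a term whose norm vanishes as $\nu\to\infty$.

By (ii), reaction and diffusion preserve the ansatz:
\begin{equation}\label{free}
E_t(Fz)=(e^{t\mathcal A}F)z+o(1),\qquad \mathcal AF=AF-DFS .
\end{equation}
Property (iii) allows advection to rotate the amplitudes. For every unitary $n\times n$ matrix $U$ there are couplings such that
\begin{equation}\label{rot}
Kz=Uz+o(1).
\end{equation}
Indeed, the distributions of $Uz$ and $z$ tend to the same Gaussian, and all three have second moment $n$. Their quadratic Wasserstein distance thus tends to zero \cite[Theorem 6.9]{Vi}. Draw a pair $(\zeta,\zeta')$ from an optimal joint distribution. Then draw $\rr$ and $\rr'$ from the uniform measure conditioned on $Uz(\rr)=\zeta$ and on $z(\rr')=\zeta'$, respectively. This defines a coupling, and the Cauchy-Schwarz inequality gives
\[
\|Kz-Uz\|^2\le\int|z(\rr')-Uz(\rr)|^2\,d\pi\to0 .
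\]

Alternating (\ref{free}) with small rotations (\ref{rot}) leads to the amplitude equation $\dot F=\cL F$, where
\begin{equation}\label{L}
\cL F=AF-DFS+\sum_{g=0}^m\Pi_gF\,\Omega_g,\qquad \Omega_g^*=-\Omega_g,\qquad \Omega_0S=S\Omega_0 .
\end{equation}
The term with $\Omega_0$ involves no motion of the resting species; it represents a rotation of the basis $z$. The approximations (\ref{free}) and (\ref{rot}) hold only over finite times. Nevertheless, the growth rates of (\ref{L}) can be matched by true Floquet modes.

\begin{lemma}\label{l2}
We have $\Lp\ge\gamma_0$, and $\Lp\ge\alpha(\cL)$ for every operator of the form (\ref{L}).
\end{lemma}

\noindent This is proved in appendix~\ref{appB}.

\section{Results of the stability analysis}

Consider real symmetric positive definite weights that are block diagonal with respect to the groups,
\[
H(s)=\diag\bigl(H_0(s),H_1,\dots,H_m\bigr),\qquad s\ge0 .
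\]
Only the block of the resting species may depend on $s$, and both $H(s)$ and its inverse must be bounded in $s$. Let $\Gamma$ be the infimum of all $\gamma$ for which some such weight satisfies
\begin{equation}\label{lmi}
H(s)(A-sD)+(A-sD)^TH(s)\le2\gamma H(s)\qquad\text{for all }s\ge0 .
\end{equation}
Clearly $\alpha(A)\le\Gamma\le\|A\|$. If no species is at rest, $H$ is constant and (\ref{lmi}) reduces to
\begin{equation}\label{lmi2}
HA+A^TH\le2\gamma H,\qquad HD+DH\ge0 .
\end{equation}

\begin{theorem}
For every flow and every quasimomentum, $\Lambda(\mathbf V,\boldsymbol\kappa)\le\Gamma$. Conversely, for every $\gamma<\Gamma$ there are smooth incompressible fields $\mathbf V_g$, periodic in space and time, for which (\ref{pde}) has a Floquet mode with growth rate larger than $\gamma$. In particular, a flow with a positive exponent exists if and only if $\Gamma>0$.
\end{theorem}

The link between (\ref{lmi}) and the amplitude equation is the following algebraic fact, derived in appendix~\ref{appC}.

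\begin{lemma}\label{l3}
If $\gamma_0<\gamma<\Gamma$, there are operators of the form (\ref{L}) with an eigenvalue arbitrarily close to $\gamma$.
\end{lemma}

\begin{proof}[Proof of the theorem]
Let (\ref{lmi}) hold. In terms of the Fourier amplitudes $u_{\mathbf k}$, $\mathbf k\in\boldsymbol\kappa+(2\pi/L)\mathbb Z^2$, put
\[
W=\sum_{\mathbf k}u_{\mathbf k}^*H(|\mathbf k|^2)u_{\mathbf k}.
\]
This energy is equivalent to $\|u\|^2$. A moving group with components $u_g$ contributes the cell average of the periodic function $u_g^*H_gu_g$. Advection changes this average at the rate $-\langle1,\mathbf V_g\cdot\nabla(u_g^*H_gu_g)\rangle=0$. Hence $\dot W\le2\gamma W$, and $\Lambda\le\Gamma$.

It remains to show that $\Lp\ge\Gamma$. If $\Gamma\le\gamma_0$, this is the first part of Lemma~\ref{l2}. Otherwise Lemmas~\ref{l2} and~\ref{l3} give $\Lp\ge\gamma$ for every $\gamma\in(\gamma_0,\Gamma)$.
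\end{proof}

The cell average of an $L$-periodic perturbation obeys $\dot{\bar u}=A\bar u$. For stable kinetics the growing modes therefore have zero mean, so they are indeed patterns. We now evaluate $\Gamma$ in several situations.

\medskip
\noindent{\it Two species, one of them advected.} Let $u=(P,Q)$, $D=\diag(D_P,D_Q)$ and $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. If $bc>0$, a rescaling of the species makes $A$ symmetric, and if $bc=0$ it makes the off-diagonal entries arbitrarily small. Taking $H=I$ in the new variables, we find $\Gamma=\alpha(A)$ for any division into groups.

So let $bc<0$, and rescale to $b=-c=\beta>0$. If only $Q$ moves, the weight is diagonal. The diagonal entries of (\ref{lmi}) at $s=0$ require $\gamma\ge\max(a,d)$, and $H=I$ attains this value. Thus
\begin{equation}\label{one}
\Gamma=\max(a,d).
\end{equation}
In the setting of Ref.~\cite{SP}, therefore, no stirring can exceed the limiting rate of a fast uniform differential flow \cite{RM}.

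\medskip
\noindent{\it Two species in a common flow.} Let $\Lambda_0(D_P,D_Q)=\sup_{s\ge0}\alpha(A-sD)$ be the growth rate without flow. We claim that
\begin{equation}\label{swap}
\Gamma=\max\{\Lambda_0(D_P,D_Q),\,\Lambda_0(D_Q,D_P)\}.
\end{equation}
The second inequality in (\ref{lmi2}) reads
\begin{equation}\label{sigma}
|H_{12}|\le\sigma\sqrt{H_{11}H_{22}},\qquad\sigma=\frac{2\sqrt{D_PD_Q}}{D_P+D_Q}.
\end{equation}
Hence $\Gamma$ is symmetric in the two diffusivities, which gives ``$\ge$'' in (\ref{swap}).

If $bc\ge0$, or if $D_P=D_Q$ so that (\ref{sigma}) is no restriction, then $\Gamma=\alpha(A)$ and (\ref{swap}) follows. In the remaining case we label the species so that $h=(a-d)/2\ge0$, rescale to $b=-c=\beta>0$, and take $H=\left(\begin{smallmatrix}1&\eta\\\eta&1\end{smallmatrix}\right)$ with $0\le\eta\le\sigma$. Then
\[
HA+A^TH=(a+d)H+2(h-\eta\beta)\diag(1,-1),
\]
and consequently
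\[
\Gamma\le\frac{a+d}2+\frac{|h-\eta\beta|}{\sqrt{1-\eta^2}} .
\]
If $\beta\le\sigma h$ we choose $\eta=\beta/h$, and if $h\le\sigma\beta$ we choose $\eta=h/\beta$. In both cases the bound equals $\alpha(A)$. Otherwise $\eta=\sigma$ gives
\begin{equation}\label{mid}
\Gamma\le\frac{aD_+-dD_--2\sqrt{-bc\,D_+D_-}}{D_+-D_-},
\end{equation}
where $D_+$ is the larger and $D_-$ the smaller diffusivity. The right-hand side is an eigenvalue of $A-s\diag(D_-,D_+)$ at $s=2(\beta/\sigma-h)/(D_+-D_-)>0$. This proves (\ref{swap}).

Combining (\ref{swap}) with the classical Turing condition, we see that stable kinetics can be destabilized by a common flow if and only if
\begin{equation}\label{crit}
\max(aD_Q+dD_P,\;aD_P+dD_Q)>2\sqrt{D_PD_Q(ad-bc)} .
\end{equation}
The inversion of the diffusivity ratio by strong shear \cite{V,BMK} is thus the most that any flow can achieve. No stirring reduces the contrast of diffusivities needed for instability, and no stirring raises the growth rate if the inhibitor already diffuses faster. Algebraically, (\ref{crit}) corresponds to the known condition for two $2\times2$ matrices to share a quadratic Lyapunov function \cite{SN}.

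As an illustration, take the parameters $a=3.7$, $b=8$, $c=-4.7$, $d=-9$, $D_Q=3D_P$ from Ref.~\cite{SP}. Advection of the inhibitor alone gives $\Gamma=3.7$, whereas a common flow gives $\Gamma=10.05-\sqrt{112.8}\approx-0.57$.

\medskip
\noindent{\it Three species in a common flow.} Formula (\ref{swap}) might suggest that flows can only imitate other diffusion constants. This fails already for the negative feedback loop
\begin{equation}\label{loop}
A=\begin{pmatrix}0&0&-8/5\\1&-1&0\\0&1&-1\end{pmatrix},\qquad D=\diag(d_1,d_2,d_2),\quad d_1=1,\quad d_2=100 .
\end{equation}
Subtracting any nonnegative diagonal matrix from $A$ gives the characteristic polynomial $(\lambda+x_1)(\lambda+x_2)(\lambda+x_3)+8/5$, with $x_1\ge0$ and $x_2,x_3\ge1$. The Routh-Hurwitz condition is $(x_1+x_2)(x_1+x_3)(x_2+x_3)>8/5$, and its left-hand side is at least $2$. So this reaction has neither a Turing nor a wave instability, whatever the three diffusivities are.

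To bound $\Gamma$ from below, put $p_1=(14+48i)/125$ and $p_2=(1+8i)/5$, so that $p_1(1+p_2)^2=-8/5$. The vectors
\[
v_1=\bigl((1+p_2)^2,0,0\bigr)^T,\qquad v_2=(0,1+p_2,1)^T,\qquad v=v_1+v_2
\]
satisfy $Av=p_1v_1+p_2v_2$ and $Dv_j=d_jv_j$. For any $H$ obeying (\ref{lmi2}) and any real $\mu$, it follows that
\begin{equation}\label{pick}
v^*(HA+A^TH-2\mu H)v=\sum_{j,l=1}^2\Theta_{jl}\;v_j^*(HD+DH)v_l,\qquad\Theta_{jl}=\frac{\bar p_j+p_l-2\mu}{d_j+d_l}.
\end{equation}
For $\mu=1/50$ we have $\Theta_{11}=0.092$, $\Theta_{22}=0.0018$ and $\Theta_{12}=(0.272+1.216\,i)/101$. The Hermitian matrix $\Theta$ is positive definite, since
\[
\Theta_{11}\Theta_{22}=1.656\cdot10^{-4}>1.53\cdot10^{-4}>|\Theta_{12}|^2 .
\]
The sum in (\ref{pick}) is then the trace of a product of two positive semidefinite matrices, so it is nonnegative. Hence $\Gamma\ge1/50$. By the theorem, a single smooth periodic flow carrying all three species destabilizes (\ref{loop}).

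\medskip
\noindent{\it Widely separated diffusivities.} Finally, let $\Gamma_{\rm d}$ be the infimum of $\gamma$ such that $HA+A^TH\le2\gamma H$ for a positive \emph{diagonal} $H$. By the theorem, this is the optimal rate when every species has its own flow. For a common flow $\Gamma\le\Gamma_{\rm d}$, and we show that
\begin{equation}\label{diag}
\Gamma\to\Gamma_{\rm d}\qquad\text{for}\quad D=\diag(1,\varepsilon,\dots,\varepsilon^{N-1}),\quad\varepsilon\to0 .
\end{equation}
Take $H$ satisfying (\ref{lmi2}) with $\gamma=\Gamma+\varepsilon$, and write $H=\Delta R\Delta$, where $\Delta>0$ is diagonal and $R$ has unit diagonal. Applying (\ref{sigma}) to each pair of species gives $R=I+O(\sqrt\varepsilon)$. The symmetric part of $\tilde A=R^{1/2}\Delta A\Delta^{-1}R^{-1/2}$ is at most $\gamma I$ and has trace $\tr A$, so it stays bounded. The antisymmetric part stays bounded too, because the squared Frobenius norms of the two parts differ by $\tr A^2$. Thus $\Delta A\Delta^{-1}=\tilde A+O(\sqrt\varepsilon)$, and the weight $\Delta^2$ gives $\Gamma_{\rm d}\le\Gamma+O(\sqrt\varepsilon)$.

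A diagonal Lyapunov function is a classical sufficient condition for stability at all diffusivities \cite{C}. By (\ref{diag}), the condition $\Gamma_{\rm d}\le0$ is both necessary and sufficient to exclude exponential growth for all diffusivities and all common flows.

\section{Conclusion}

We have shown that the supremum of the growth rates which incompressible advection can produce equals the best bound from a quadratic energy. This gives a necessary and sufficient condition for flow-induced instability, for any number of species and any choice of the advected ones. For two species the optimal rates are (\ref{one}) and (\ref{swap}), and they agree with the picture of effective diffusion. For three species, example (\ref{loop}) shows that this picture misses some instabilities.

The upper bound applies to every flow, while the lower bound is an existence statement. The flows we construct are fast and have a large cell, and we have not estimated the speed or size they need. The optimal rate at a prescribed P\'eclet number or cell size remains open, as does the nonlinear fate of the unstable modes.

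\appendix

\section{Kicks as limits of smooth flows}\label{appA}

Every operator (\ref{K}) is a weak limit of transport operators $f\mapsto f\circ\varphi^{-1}$, where $\varphi$ is the time-one map of a smooth incompressible flow. This is a known approximation property \cite{BG}, and we recall the argument.

Divide the cell into $p$ equal squares $Q_i$. Since the squares can be taken arbitrarily small, it suffices to approximate the numbers $\pi(Q_i\times Q_j)$ by the area fractions of $Q_i\cap\varphi(Q_j)$. The matrix $p\,\pi(Q_i\times Q_j)$ is doubly stochastic. It can be approximated by a rational doubly stochastic matrix, which is realized by a permutation of the squares of a finer grid. Such a permutation is a product of exchanges of adjacent squares.

Let two adjacent squares form the rectangle $|x|\le2\ell$, $|y|\le\ell$. The stream function $\psi=[(x/2\ell)^{2j}+(y/\ell)^{2j}]^{1/j}$ is even and homogeneous of degree two. All its streamlines therefore have the same period, and half a period maps $\rr$ to $-\rr$. Replace $\psi$ by $\chi(\psi)$, where $\chi'$ is smooth, supported in $(0,1)$, and equal to one on $[\varepsilon,1-\varepsilon]$. The resulting flow is smooth and supported in the rectangle. For large integer $j$ and small $\varepsilon$ it exchanges the two squares up to an arbitrarily small area. We perform the exchanges in succession, switching each flow on and off smoothly.

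Next we run such flows, one for each moving group, during a short time $\delta$, with velocities $\delta^{-1}\mathbf V_g(\rr,t/\delta)$. For smooth initial data, let $u$ solve (\ref{pde}) and let $w$ solve the pure transport problem. Then $u-w$ solves (\ref{pde}) with the source $(D\nabla^2+A)w$, which is bounded uniformly in $\delta$. The propagator of (\ref{pde}) has norm at most $e^{\|A\|t}$, so $\|u(\delta)-w(\delta)\|=O(\delta)$. By density, the propagators converge strongly to the transport operator. The weak operator topology is metrizable on bounded sets. Hence each kick $J$ is the weak limit of a bounded sequence of true propagators $J^{(k)}$ whose durations tend to zero.

Since $E_t$ is compact, $E_tJ^{(k)}E_{t'}\to E_tJE_{t'}$ in norm for $t,t'>0$. The product in Lemma~\ref{l1} has the same nonzero spectrum as the ordered product of the factors $E_{t_j/2}J_jE_{t_{j-1}/2}$, where $t_0=t_q$. The latter product is thus a norm limit of one-period propagators of smooth flows with periods $T_k\to T$. Their spectral radii are at most $e^{\Lp T_k}$. The spectral radius is norm continuous on compact operators \cite[Section IV.3]{Kato}, and Lemma~\ref{l1} follows.

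\section{From the amplitude equation to Floquet modes}\label{appB}

\noindent{\it Uniform drift.} Let all moving species drift with velocity $(\theta/k)\mathbf e_x$, and take $L=2\pi/k$. The mode $e^{ikx}$ evolves with the matrix $A-k^2D-i\theta\Pi$. If $r$ is the rank of $\Pi$, then
\[
(i\theta)^{-r}\det(\lambda-A+k^2D+i\theta\Pi)\to\det(\lambda-A_0+k^2D_0)\qquad(\theta\to\infty),
\]
locally uniformly in $\lambda$. By Hurwitz's theorem, $\Lp\ge\alpha(A_0-k^2D_0)$ for all $k>0$. Hence $\Lp\ge\gamma_0$.

\medskip
\noindent{\it A trace inequality.} Let $X$ be compact and let $B$ have rank at most $p$. For $\varrho>0$ we claim that
\begin{equation}\label{trace}
\rho(X+\xi B)\le\varrho\ \text{ for all }\xi\in[-1,1]\quad\Longrightarrow\quad|\tr B|\le2p\varrho .
\end{equation}
Factor $B=B_1B_2$ through $\mathbb C^p$. For $|\zeta|<1/\varrho$ consider the analytic $p\times p$ matrix $R(\zeta)=\zeta B_2(1-\zeta X)^{-1}B_1$. Since $1-\zeta(X+\xi B)$ is invertible, so is $1-\xi R(\zeta)$. The eigenvalues of $R(\zeta)$ therefore lie in the plane cut along $(-\infty,-1]$ and $[1,\infty)$. The function
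\[
f(t)=\frac{t}{1+\sqrt{1-t^2}}=\frac t2+O(t^3)
\]
maps this cut plane onto the unit disc. Thus $\tr f(R(\zeta))$ is analytic and bounded by $p$. Its derivative at $\zeta=0$ is $\frac12\tr B$, and Cauchy's estimate gives (\ref{trace}).

\medskip
\noindent{\it Evolution over a finite time.} Fix an operator (\ref{L}), a time $T\ge1$ and an integer $q$. Put $\tau=T/q$ and $z^{(j)}=e^{-j\tau\Omega_0}z$. Since $\Omega_0$ commutes with $S$, relation (\ref{free}) also holds with $z^{(j)}$ in place of $z$. By (\ref{rot}) there are kicks $J_j$, $j=1,\dots,q$, with
\[
K_gz^{(j-1)}=e^{\tau\Omega_g}z^{(j)}+o(1),\qquad g\ge1 .
\]
For the resting group we use the identity $z^{(j-1)}=e^{\tau\Omega_0}z^{(j)}$. Together these give
\[
J_j(Fz^{(j-1)})=\Bigl(\sum_{g\ge0}\Pi_gFe^{\tau\Omega_g}\Bigr)z^{(j)}+o(1)=\bigl(e^{\tau(\cL-\mathcal A)}F\bigr)z^{(j)}+o(1).
\]
Let $Y=(E_{\tau/2}J_qE_{\tau/2})\cdots(E_{\tau/2}J_1E_{\tau/2})$ and $w=e^{-T\Omega_0}z$. The operator $Y$ is real, $\|Y\|\le e^{\|A\|T}$, and
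\[
Y(Fz)=(\mathcal M_qF)\,w+o(1),\qquad\mathcal M_q=\bigl(e^{\tau\mathcal A/2}e^{\tau(\cL-\mathcal A)}e^{\tau\mathcal A/2}\bigr)^q .
\]
By the Lie product formula, $\mathcal M_q\to e^{T\cL}$ as $q\to\infty$. Let $e_i$ run over the unit vectors of the moving species. The components of $w$ are orthonormal, so
\begin{equation}\label{sum}
\sum_{i,l}\langle e_iw_l,Y(e_iz_l)\rangle=\tr(\mathcal M_q\Pi)+o(1).
\end{equation}
Here the trace is taken in the space of $N\times n$ matrices, on which $\Pi$ acts from the left.

\medskip
\noindent{\it Closing the period.} We add one more kick, which returns a small part of the final field to the initial one. Let $\tilde z$ be the field $z\min(1,T/|z|)$ minus its mean, and let $\tilde w=e^{-T\Omega_0}\tilde z$. Then $|\tilde z|,|\tilde w|\le2T$. By (i) and (iii),
\[
\limsup_{\nu\to\infty}\|z-\tilde z\|\le\varepsilon_T,\qquad\varepsilon_T^2=\mathbb E\,(|Z|-T)_+^2,
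\]
where $Z$ is a standard Gaussian vector in $\mathbb C^n$. The number $\varepsilon_T$ decays faster than any exponential of $T$.

For a phase $\phi$, let $B_\phi$ be the integral operator with the real kernel
\[
b_\phi(\rr,\rr')=\frac1{4T^2}\re\Bigl[e^{i\phi}\sum_l\tilde z_l(\rr)\overline{\tilde w_l(\rr')}\Bigr].
\]
This kernel has zero mean in each variable, and $|b_\phi|\le1$. For $|\xi|\le1$, the function $1+\xi b_\phi$ is therefore the density of a coupling. Using it for all moving groups gives the kick $J(\xi)=J(0)+\xi B_\phi\Pi$. Lemma~\ref{l1} yields $\rho(YJ(\xi))\le e^{\Lp T}$. The rank of $YB_\phi\Pi$ is at most $2nN$, so (\ref{trace}) gives
\[
|\tr(YB_\phi\Pi)|\le4nNe^{\Lp T}.
\]
Because $Y$ is real,
\[
4T^2\tr(YB_\phi\Pi)=\re\Bigl[e^{i\phi}\sum_{i,l}\langle e_i\tilde w_l,Y(e_i\tilde z_l)\rangle\Bigr].
\]
The last sum differs from the one in (\ref{sum}) by at most $Ce^{\|A\|T}\|z-\tilde z\|$, where $C$ depends only on $n$ and $N$. We maximize over $\phi$, let $\nu\to\infty$, and then let $q\to\infty$. The result is
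\begin{equation}\label{bound}
|\tr(e^{T\cL}\Pi)|\le16nNT^2e^{\Lp T}+Ce^{\|A\|T}\varepsilon_T,\qquad T\ge1 .
\end{equation}
Taking the Laplace transform, we conclude that the rational function $\tr[(\lambda-\cL)^{-1}\Pi]$ has no poles with $\re\lambda>\Lp$.

\medskip
\noindent{\it From poles to eigenvalues.} For real $\theta$ the operator $\cL+i\theta\Pi$ again has the form (\ref{L}). Its characteristic polynomial $\chi(\lambda,\theta)=\det(\lambda-\cL-i\theta\Pi)$ obeys
\begin{equation}\label{ode}
\partial_\theta\chi=\beta\chi,\qquad\beta(\lambda,\theta)=-i\tr[(\lambda-\cL-i\theta\Pi)^{-1}\Pi].
\end{equation}
As just shown, $\beta$ extends analytically in $\lambda$ to the half-plane $\re\lambda>\Lp$. The extension is continuous in $\theta$, by Cauchy's formula on a small circle that avoids the eigenvalues.

Suppose that $\cL$ has an eigenvalue $\lambda_*$ in this half-plane. Then $\chi(\lambda_*,0)=0$, and the linear equation (\ref{ode}) forces $\chi(\lambda_*,\theta)=0$ for all real $\theta$. The coefficient of $\theta^{rn}$ in this polynomial is $(-i)^{rn}\det(\lambda_*-\cL_0)$. Here
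\[
\cL_0F_0=A_0F_0-D_0F_0S+F_0\Omega_0
\]
acts on the rows of the resting species, and the determinant is $1$ if there are none. Diagonalizing $S$ and $\Omega_0$ simultaneously shows that $\alpha(\cL_0)\le\gamma_0\le\Lp$. The coefficient is thus nonzero. This contradiction proves Lemma~\ref{l2}.

\section{Amplitude equation dual to the matrix inequality}\label{appC}

Let $\gamma_0<\gamma<\Gamma$. Put $M(s)=A-\gamma I-sD$ and $M(\infty)=-D$. Note that $M(s)/(1+s)\to M(\infty)$ as $s\to\infty$.

\medskip
\noindent{\it Reduction to finitely many wave numbers.} For $s\in[0,\infty]$, let $\mathcal K(s)$ be the convex set of tuples $(H_1,\dots,H_m)$ of real symmetric matrices such that
\begin{equation}\label{strict}
H_gD_g+D_gH_g>0\quad(g\ge1),\qquad-HM(s)-M(s)^TH>0
\end{equation}
for some symmetric $H_0$, where $H=\diag(H_0,H_1,\dots,H_m)$. The matrices $-D_g$ and the resting block of $M(s)$ are stable, so Lyapunov's theorem shows that (\ref{strict}) implies $H>0$. If (\ref{strict}) holds at some $s\in[0,\infty]$, it holds nearby with the same $H$.

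The sets $\mathcal K(s)$ have no common point. Otherwise, by compactness of $[0,\infty]$, finitely many blocks $H_0$ would supply a weight satisfying (\ref{lmi}), contrary to $\gamma<\Gamma$.

Let $p$ be the dimension of the space of tuples, and suppose that any $p+1$ of the sets intersect. By compactness of $[0,\infty]^{p+1}$, their common points can all be chosen from one finite set $\mathcal Z$. The convex hulls of $\mathcal Z\cap\mathcal K(s)$ then form a finite family in which any $p+1$ members intersect. Helly's theorem gives a point common to all $\mathcal K(s)$, which is impossible. Hence
\[
\mathcal K(s_1)\cap\dots\cap\mathcal K(s_q)=\emptyset
\]
for some $s_1,\dots,s_q$. These values can be taken finite, since $\mathcal K(\infty)$ is nonempty and contains every $\mathcal K(s)$.

\medskip
\noindent{\it Separation.} Write $M_j=M(s_j)$ and $M_{q+1}=-D$. Consider the left-hand sides of (\ref{strict}) at $s_1,\dots,s_q$, with an independent $H_0$ for each $s_j$. They range over a linear subspace that misses the open cone of positive definite tuples. Some nonzero tuple of positive semidefinite matrices is therefore orthogonal to this subspace. We denote its members by $G_g$ for the first inequalities in (\ref{strict}) and by $C_j$ for the second, and put $C_{q+1}=\diag(0,G_1,\dots,G_m)$. Orthogonality means that
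\begin{equation}\label{dual}
\begin{aligned}
\sum_{j=1}^{q+1}\Pi_g(M_jC_j+C_jM_j^T)\Pi_g&=0,&&g\ge1,\\
\Pi_0(M_jC_j+C_jM_j^T)\Pi_0&=0,&&j=1,\dots,q+1 .
\end{aligned}
\end{equation}

We now use the factorization familiar from Rantzer's proof of the Kalman-Yakubovich-Popov lemma \cite{R}. With $n=N(q+1)$, form the $N\times n$ matrices
\[
\hat F=\bigl(C_1^{1/2},\dots,C_{q+1}^{1/2}\bigr)\ne0,\qquad\hat X=\bigl(M_1C_1^{1/2},\dots,M_{q+1}C_{q+1}^{1/2}\bigr).
\]
By (\ref{dual}), the rows of $\Pi_g(\hat F+\hat X)$ and those of $\Pi_g(\hat F-\hat X)$ have the same Gram matrix. For $g=0$ this is true in each of the $q+1$ column blocks separately. Hence there are unitary matrices $U_g$, with $U_0$ block diagonal, such that
\begin{equation}\label{gram}
\Pi_g(\hat F+\hat X)=\Pi_g(\hat F-\hat X)U_g,\qquad g=0,\dots,m .
\end{equation}

\medskip
\noindent{\it Regularization.} The last block corresponds to an infinite wave number, and an eigenvalue $-1$ of $U_g$ would correspond to an infinitely fast rotation. One perturbation removes both. For $\varepsilon\ge0$, $\lambda\in\mathbb C$ and $F=(F_1,\dots,F_{q+1})$, define $X=(X_1,\dots,X_{q+1})$ by
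\[
X_j=(A-\lambda-s_jD)F_j\quad(j\le q),\qquad X_{q+1}=[\varepsilon(A-\lambda)-D]F_{q+1}.
\]
Consider the square linear system for $F$
\begin{equation}\label{pencil}
\Pi_g(F+X)=\Pi_g(F-X)W_g,\qquad W_g=e^{i\varepsilon}U_g,\qquad g=0,\dots,m .
\end{equation}
Its determinant is a polynomial in $\lambda$ whose coefficients are continuous in $\varepsilon$. For $\varepsilon=0$ it vanishes at $\lambda=\gamma$, by (\ref{gram}). It does not vanish identically. Indeed, comparing Frobenius norms in (\ref{pencil}) gives $\re\tr(XF^*)=0$, whereas $\re\tr(XF^*)<0$ for real $\lambda>\|A\|$ and $F\ne0$. By Hurwitz's theorem, for small $\varepsilon>0$ the system has a solution $F\ne0$ at some $\lambda_\varepsilon$, with $\lambda_\varepsilon\to\gamma$ as $\varepsilon\to0$.

For small $\varepsilon>0$ all matrices $I+W_g$ are invertible, and (\ref{pencil}) becomes
\begin{equation}\label{cayley}
X+\sum_{g\ge0}\Pi_gF\,(I-W_g)(I+W_g)^{-1}=0 .
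\end{equation}
Put
\[
S=\diag(s_1I,\dots,s_qI,\varepsilon^{-1}I),\qquad R=\diag(I,\dots,I,\sqrt\varepsilon\,I),
\]
\[
\Omega_g=R^{-1}(I-W_g)(I+W_g)^{-1}R^{-1},\qquad F'=FR .
\]
The $\Omega_g$ are skew-Hermitian, and $\Omega_0$ is block diagonal, so it commutes with $S$. Since $X=(AF'-\lambda_\varepsilon F'-DF'S)R$, multiplying (\ref{cayley}) on the right by $R^{-1}$ gives $\cL F'=\lambda_\varepsilon F'$. This proves Lemma~\ref{l3}.

\begin{thebibliography}{99}

\bibitem{A} M. Arcak. {\it Certifying spatially uniform behavior in reaction-diffusion PDE and compartmental ODE systems}. Automatica, 47 (2011), 1219--1229.

\bibitem{BMK} Y. Baouche, R. Mondal, C. Kurzthaler. {\it Impact of Taylor-Aris dispersion on chemical patterns in confined channel flows}. arXiv:2611.32737 (2026).

\bibitem{BG} Y. Brenier, W. Gangbo. {\it $L^p$ approximation of maps by diffeomorphisms}. Calc. Var. Partial Differential Equations, 16 (2003), 147--164.

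\bibitem{C} G. W. Cross. {\it Three types of matrix stability}. Linear Algebra Appl., 20 (1978), 253--263.

\bibitem{HM} Y. Hori, H. Miyazako. {\it Analysing diffusion and flow-driven instability using semidefinite programming}. J. R. Soc. Interface, 16 (2019), 20180586.

\bibitem{Kac} M. Kac. Statistical independence in probability, analysis and number theory. Mathematical Association of America, 1959.

\bibitem{Kato} T. Kato. Perturbation theory for linear operators. Springer, Berlin, 1966.

\bibitem{MT} A. Megretski, S. Treil. {\it Power distribution inequalities in optimization and robustness of uncertain systems}. J. Math. Systems Estim. Control, 3 (1993), 301--319.

\bibitem{R} A. Rantzer. {\it On the Kalman-Yakubovich-Popov lemma}. Systems Control Lett., 28 (1996), 7--10.

\bibitem{RM} A. B. Rovinsky, M. Menzinger. {\it Chemical instability induced by a differential flow}. Phys. Rev. Lett., 69 (1992), 1193--1196.

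\bibitem{Sh} J. S. Shamma. {\it Robust stability with time-varying structured uncertainty}. IEEE Trans. Automat. Control, 39 (1994), 714--724.

\bibitem{SN} R. N. Shorten, K. S. Narendra. {\it Necessary and sufficient conditions for the existence of a common quadratic Lyapunov function for a finite number of stable second order linear time-invariant systems}. Int. J. Adapt. Control Signal Process., 16 (2002), 709--728.

\bibitem{SZ} E. A. Spiegel, S. Zaleski. {\it Reaction-diffusion instability in a sheared medium}. Phys. Lett. A, 106 (1984), 335--338.

\bibitem{SP} A. V. Straube, A. Pikovsky. {\it Pattern formation induced by time-dependent advection}. Math. Model. Nat. Phenom., 6 (2011), No. 1, 138--148.

\bibitem{V} D. A. Vasquez. {\it Chemical instability induced by a shear flow}. Phys. Rev. Lett., 93 (2004), 104501.

\bibitem{Vi} C. Villani. Optimal transport: old and new. Springer, Berlin, 2009.

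\end{thebibliography}

\end{document}
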